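\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Strict separation without iteration]{An iteration-free proof of the 3D strict separation property for the nonlocal Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal Cahn--Hilliard equation, singular potential, strict separation property.}
\subjclass[2020]{35B45, 35B65, 35Q82, 35R09.}

\begin{abstract}
Poiatti proved that weak solutions of the three-dimensional nonlocal Cahn--Hilliard equation with constant mobility and logarithmic potential keep a positive distance from the pure phases after any positive time. His proof and its later simplifications use De Giorgi's iteration. We give a proof that uses one test function and Gronwall's lemma instead. It needs fewer hypotheses on the potential than the original theorem, and the distance it yields depends on the initial datum only through its mean.
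\end{abstract}

\maketitle

\section{Introduction}

In phase-field models, a binary mixture filling a smooth bounded domain $\Omega\subset\R^3$ is described by the difference $\phi\in[-1,1]$ of its two concentrations. The values $\pm1$ are the pure phases. When long-range interactions are retained, as in the work of Giacomin and Lebowitz \cite{GL}, the free energy is
\[
\E(\phi)=\int_\Omega F(\phi)\,dx-\frac12\int_\Omega (J*\phi)\,\phi\,dx,\qquad (J*\phi)(x)=\int_\Omega J(x-y)\phi(y)\,dy.
\]
Here $J$ is an even kernel and $F$ is a convex singular potential, the main example being
\begin{equation}\label{log}
F(s)=\frac{\theta}{2}\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),\qquad \theta>0.
\end{equation}
With constant mobility, the evolution is governed by
\begin{equation}\label{CH}
\begin{cases}
\partial_t\phi=\Delta\mu,\quad \mu=F'(\phi)-J*\phi&\text{in }\Omega\times(0,\infty),\\
\partial_{\mathbf n}\mu=0&\text{on }\partial\Omega\times(0,\infty),\\
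\phi(0)=\phi_0&\text{in }\Omega.
\end{cases}
\end{equation}
A solution has the \emph{instantaneous strict separation property} if
\begin{equation}\label{SP}
\forall\,\tau>0\quad\exists\,\delta>0:\qquad |\phi|\le 1-\delta\quad\text{a.e. in }\Omega\times(\tau,\infty).
\end{equation}

Gal, Giorgini and Grasselli \cite{GGG17} developed the well-posedness theory of \eqref{CH} and proved \eqref{SP} in two dimensions by an Alikakos--Moser iteration. In \cite{GGG23} they gave a second two-dimensional proof, by De Giorgi's iteration. Poiatti \cite[Theorem 4.3]{P} settled the three-dimensional case. He sharpened the De Giorgi scheme by observing that the truncations involved have size $O(\delta)$, and by proving a Poincar\'e-type inequality along the trajectory. Giorgini \cite{G} then showed that this inequality can be avoided, and obtained a $\delta$ controlled by the initial energy and mean. His is the simplest earlier proof known to us. De Giorgi's iteration also underlies the treatment of other entropy densities in \cite{GP} and of Lipschitz domains in \cite{MPGGP}.

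In this paper we prove Poiatti's theorem with no iteration. As in \cite{P,G}, we use two facts about the region $\{\phi>1-2\delta\}$: it has small measure, and the diffusion coefficient $F''(\phi)$ is at least of order $1/\delta$ there. We compare $\phi$ with a level that leaves $1$ at time $t_0$ and descends with unit speed, by setting
\[
\psi=\frac{\phi-(1-(t-t_0))}{\delta},\qquad t_0\le t\le t_0+2\delta.
\]
Then $\psi\le0$ at the initial time, and separation at the final time means $\psi\le 1$. The idea is to follow the quantity
\[
Y=\int_\Omega\Big(\frac{\psi^+}{1-\psi^+}\Big)^4dx,
\]
whose integrand becomes infinite when $\psi$ reaches $1$. It starts from zero and satisfies $\delta Y'\le C(\eta+Y+Y^3)$, where $\eta$ bounds the measure of the region above. If $\eta$ is small, $Y$ cannot blow up within time $2\delta$. To make this rigorous it is enough to replace $r/(1-r)$ by $r+r^2+\dots+r^n$.

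Compared with \cite{G}, the argument has no sequences of levels, times or cutoff functions, no space-time interpolation, no nonlinear recursion with its convergence lemma, and no auxiliary time scale to be balanced against $\delta$. It uses the same a priori estimate as \cite{P,G}, namely the $L^1$ bound on $F'(\phi)$ from \cite{GGG17}. Those papers quote this bound. We include its short proof, so that only well-posedness and textbook facts are taken for granted.

The method has relatives in other settings. Test functions that become singular at an extreme value of the solution are classical in elliptic theory (see the proof of \cite[Theorem 8.16]{GT}), and singular entropies give positivity for thin-film equations \cite{BF}. Estimating a partial sum of moments at once, uniformly in its length, is the device used in \cite{ACGM} for the Boltzmann equation. Tilli \cite{T} replaced De Giorgi's iteration by a differential inequality of a different kind in the elliptic case. We have not found the present argument in the literature.

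Section \ref{setting} fixes the notation. Section \ref{prel} contains an elementary lemma on polynomials and the known facts about \eqref{CH} that we need. The separation theorem is stated and proved in Section \ref{main}, and Section \ref{cons} records a quantitative consequence.

\section{Mathematical Setting}\label{setting}

Let $H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $V=H^1(\Omega)$, with $\|v\|_V^2=\|v\|^2+\|\nabla v\|^2$. We write $\langle\cdot,\cdot\rangle$ for the pairing of $V'$ and $V$, $\overline v$ for the mean of $v$ over $\Omega$, and $|A|$ for the Lebesgue measure of $A$. If $v\in V'$ has zero mean, $\mathcal Nv\in V$ is the zero-mean function with $(\nabla\mathcal Nv,\nabla z)=\langle v,z\rangle$ for all $z\in V$. On such $v$, the norm $\|v\|_*=\|\nabla\mathcal Nv\|$ is equivalent to that of $V'$.

H\"older's inequality and the embedding $V\hookrightarrow L^6(\Omega)$ give
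\begin{equation}\label{GN}
\|v\|_{L^3(\Omega)}^3\le C_\Omega\|v\|^{3/2}\|v\|_V^{3/2}\qquad\forall\,v\in V.
\end{equation}
We also use the standard chain rule, which follows by mollification in time. If $u\in L^2(a,b;V)\cap H^1(a,b;V')$ is bounded and $G\in C^2(\R)$, then $t\mapsto\int_\Omega G(u)\,dx$ is absolutely continuous on $[a,b]$ and
\begin{equation}\label{chain}
\frac{d}{dt}\int_\Omega G(u)\,dx=\langle\partial_tu,G'(u)\rangle\quad\text{a.e. in }(a,b).
\end{equation}

\section{Preliminaries}\label{prel}

\subsection{A lemma on geometric sums}
The constants in the following lemma do not depend on $n$.

\begin{lemma}\label{poly}
For $n\ge1$ let $P(r)=\sum_{j=1}^n(r^+)^j$ and $G=P^4$. Then $P^2\in C^1(\R)$, $G\in C^2(\R)$, and
\begin{equation}\label{G}
|(P^2)'|^2\le G'',\qquad 0\le G',\,G''\le 640\,(1+P^6)\,\mathbf 1_{\{r>0\}}.
\end{equation}
\end{lemma}

\begin{proof}
The function $P$ vanishes for $r\le0$ and is a polynomial divisible by $r$ for $r\ge0$. This gives the regularity and settles the case $r\le0$. Let $r>0$. For $j\le n$, the coefficient of $r^j$ is $j+1$ in $(1+P)^2$ and $(j+1)(j+2)/2$ in $(1+P)^3$. Comparing coefficients, we get
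\[
0\le P'\le(1+P)^2,\qquad 0\le P''\le2(1+P)^3.
\]
Hence $G'=4P^3P'$ and $G''=3|(P^2)'|^2+4P^3P''$ both lie between $0$ and $20(1+P)^6\le640(1+P^6)$, and \eqref{G} follows.
\end{proof}

\subsection{Known facts on the nonlocal Cahn--Hilliard equation}
We assume the following.
\begin{itemize}
\item[$(H_1)$] $J\in W^{1,1}_{\rm loc}(\R^3)$ is even.
\item[$(H_2)$] $F\in C([-1,1])\cap C^2(-1,1)$, $F''\ge\alpha>0$, and $F'(s)\to\pm\infty$ as $s\to\pm1$. We normalize $F(0)=F'(0)=0$, so that $F\ge0$.
\end{itemize}
Let $C_J$ be the $L^1$ norm of $\nabla J$ on the ball $\{|x|<\operatorname{diam}\Omega\}$. Young's convolution inequality gives
\begin{equation}\label{J}
\|\nabla J*v\|_{L^p(\Omega)}\le C_J\|v\|_{L^p(\Omega)},\qquad 1\le p\le\infty.
\end{equation}
The next theorem specifies the solution under study. See \cite[Theorem 3.4]{GGG17} and, for the energy identity, also \cite[Proposition 3.1]{DGG}.

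\begin{theorem}\label{known}
Assume $(H_1)$--$(H_2)$. Let $\|\phi_0\|_{L^\infty(\Omega)}\le1$ and $|\overline{\phi_0}|=m<1$. Then \eqref{CH} has a unique weak solution. That is, $|\phi|<1$ a.e. in $\Omega\times(0,\infty)$, $\phi(0)=\phi_0$, and for every $T>0$
\begin{gather}
\phi\in L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H),\qquad \mu=F'(\phi)-J*\phi\in L^2(0,T;V),\notag\\
\langle\partial_t\phi,v\rangle+(\nabla\mu,\nabla v)=0\qquad\forall\,v\in V,\ \text{a.e. in }(0,T).\label{weak}
\end{gather}
Moreover, $\E(\phi(t))+\int_0^t\|\nabla\mu\|^2ds=\E(\phi_0)$ for all $t\ge0$.
\end{theorem}

Taking $v=1$ shows that $\overline{\phi}(t)=\overline{\phi_0}$. By continuity in $H$, we have $|\phi(t)|\le1$ a.e. in $\Omega$ for every $t$. The inverse of $F'$ is a $C^1$ function on $\R$ with bounded derivative. Composing it with $F'(\phi)\in V$ gives $\nabla\phi=\nabla F'(\phi)/F''(\phi)$, that is,
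\begin{equation}\label{gradmu}
\nabla\mu=F''(\phi)\nabla\phi-\nabla J*\phi\quad\text{a.e. in }\Omega\times(0,\infty).
\end{equation}

The following estimate is known \cite[Theorem 4.1 and Proposition 4.2]{GGG17}, and it does not depend on the dimension. We recall the standard argument, whose last step is an inequality of the type used in \cite{MZ}.

\begin{lemma}\label{L1}
There is $K=K(m,F,J,\Omega)$ such that $\|F'(\phi(t))\|_{L^1(\Omega)}\le K(1+t^{-1/2})$ for a.e. $t>0$.
\end{lemma}

\begin{proof}
For $h>0$, the function $u=(\phi(\cdot+h)-\phi)/h$ has zero mean. Test its equation with $\mathcal Nu$, and use $F''\ge\alpha$ and \eqref{J}:
\[
\frac12\frac d{dt}\|u\|_*^2+\alpha\|u\|^2\le(\nabla J*u,\nabla\mathcal Nu)\le\alpha\|u\|^2+\frac{C_J^2}{4\alpha}\|u\|_*^2.
\]
Apply Gronwall's lemma and let $h\to0$. Since $\|\partial_t\phi\|_*=\|\nabla\mu\|$, we obtain
\[
\|\nabla\mu(t)\|^2\le e^{C_J^2(t-s)/(2\alpha)}\|\nabla\mu(s)\|^2
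\]
for all $s<t$ outside a null set. As $\E$ is bounded on the unit ball of $L^\infty(\Omega)$, the energy identity gives $\int_0^\infty\|\nabla\mu\|^2ds\le C(F,J,\Omega)$. Averaging over $s\in((t-1)^+,t)$ therefore yields $\|\nabla\mu(t)\|\le C(1+t^{-1/2})$. By \eqref{J} and the Poincar\'e--Wirtinger inequality, $w=F'(\phi(t))$ satisfies $\|w-\overline w\|_{L^1(\Omega)}\le C(1+t^{-1/2})$.

By convexity, $F'(r)(\pm1-r)\le\max F$ for $|r|<1$. Choosing the sign of $F'(r)$, we deduce $(1-m)|F'(r)|\le\max F+F'(r)(r-\overline{\phi_0})$. Since $\phi(t)-\overline{\phi_0}$ has zero mean,
\[
(1-m)\|w\|_{L^1(\Omega)}\le|\Omega|\max F+(w-\overline w,\phi(t)-\overline{\phi_0})\le|\Omega|\max F+2\|w-\overline w\|_{L^1(\Omega)}.\qedhere
\]
\end{proof}

\section{Main results}\label{main}

We add one growth condition on the potential.
\begin{itemize}
\item[$(H_3)$] $1/F''(1-2\delta)=O(\delta)$ and $1/F''(-1+2\delta)=O(\delta)$ as $\delta\to0^+$.
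\end{itemize}
Since $F''\ge\alpha$, this amounts to the existence of $\nu>0$ such that
\begin{equation}\label{nu}
F''(s)\ge\frac{4\nu}{1-|s|}\qquad\forall\,s\in(-1,1).
\end{equation}

\begin{remark}
The potential \eqref{log} satisfies \eqref{nu} with $\nu=\theta/8$. Conditions $(H_1)$--$(H_3)$ are all among the hypotheses of \cite[Theorem 4.3]{P}. That theorem also assumes that $F''$ is monotone near $\pm1$ and that $|F'|$ grows at least logarithmically. We use neither assumption; the second follows from \eqref{nu} in any case.
\end{remark}

\begin{theorem}\label{sep}
Let $\Omega\subset\R^3$ be a smooth bounded domain and assume $(H_1)$--$(H_3)$. Let $\|\phi_0\|_{L^\infty(\Omega)}\le1$ and $|\overline{\phi_0}|=m<1$. For every $\tau>0$ there is $\delta\in(0,1)$, depending only on $\tau$, $m$, $F$, $J$ and $\Omega$, such that the weak solution of \eqref{CH} satisfies
\[
\|\phi(t)\|_{L^\infty(\Omega)}\le1-\delta\qquad\forall\,t\ge\tau.
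\]
\end{theorem}

The same computation covers separated initial data. It gives \cite[Corollary 4.5]{P} without the assumption $\nabla F'(\phi_0)\in L^2(\Omega;\R^3)$ made there.

\begin{corollary}\label{sep2}
If in addition $\|\phi_0\|_{L^\infty(\Omega)}\le1-\delta_0$ for some $\delta_0\in(0,1]$, then $\sup_{t\ge0}\|\phi(t)\|_{L^\infty(\Omega)}<1$.
\end{corollary}

\subsection{Proof of Theorem \ref{sep}}
Let $0<\delta\le\frac14\min\{\tau,1\}$, to be chosen in Step 2. Fix $T\ge\tau$ and $n\ge1$, and put $t_0=T-2\delta\ge\tau/2$. With $P$ and $G$ as in Lemma \ref{poly}, define for $t\in[t_0,T]$
\[
\psi=\frac{\phi-1+t-t_0}{\delta},\qquad f=P(\psi)^2,\qquad Y(t)=\int_\Omega G(\psi)\,dx=\|f\|^2.
\]
Since $\phi\le1$, we have $Y(t_0)=0$. Moreover,
\[
\{\psi(t)>0\}\subset A(t):=\{x\in\Omega:|\phi(x,t)|>1-2\delta\},
\]
and $\delta F''(\phi)\ge2\nu$ a.e. on this set, by \eqref{nu}.

\subsection*{Step 1. A differential inequality}
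We have $\delta\,\partial_t\psi=\partial_t\phi+1$ and $\nabla\phi=\delta\nabla\psi$. Take $v=G'(\psi)$ in \eqref{weak}, which is allowed because $\psi$ is bounded. By \eqref{chain} and \eqref{gradmu},
\[
\delta Y'=\int_\Omega G''(\psi)\Big(-\delta F''(\phi)|\nabla\psi|^2+(\nabla J*\phi)\cdot\nabla\psi\Big)dx+\int_\Omega G'(\psi)\,dx.
\]
Both integrands vanish where $\psi\le0$. Where $\psi>0$, by \eqref{J} the expression in parentheses is at most
\[
-2\nu|\nabla\psi|^2+C_J|\nabla\psi|\le-\nu|\nabla\psi|^2+\frac{C_J^2}{4\nu}.
\]
So \eqref{G} gives, with $C_1=640\,(1+C_J^2/(4\nu))$,
\[
\delta Y'+\nu\|\nabla f\|^2\le C_1\big(|A(t)|+\|f\|_{L^3(\Omega)}^3\big).
\]
By \eqref{GN} and Young's inequality,
\[
C_1\|f\|_{L^3(\Omega)}^3\le C_1C_\Omega\,Y^{3/4}\big(Y+\|\nabla f\|^2\big)^{3/4}\le\nu\big(Y+\|\nabla f\|^2\big)+C_2Y^3.
\]
Therefore
\begin{equation}\label{ODE}
\delta Y'\le C_0\big(|A(t)|+Y+Y^3\big)\quad\text{a.e. in }(t_0,T),
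\end{equation}
where $C_0$ depends only on $\nu$, $C_J$ and $C_\Omega$. In particular, it does not depend on $n$, $\delta$ or $T$.

\subsection*{Step 2. Choice of $\delta$ and conclusion}
Let $\eta=e^{-4C_0}$ and $K_\tau=K(1+\sqrt{2/\tau})$. By $(H_2)$, we can fix $\delta$ so small that
\begin{equation}\label{delta}
\min\{F'(1-2\delta),\,-F'(-1+2\delta)\}\ge K_\tau/\eta.
\end{equation}
Lemma \ref{L1} and Chebyshev's inequality then give $|A(t)|\le\eta$ for a.e. $t\ge\tau/2$. As long as $Y\le1$, \eqref{ODE} implies $\delta(Y+\eta)'\le2C_0(Y+\eta)$, and hence
\[
Y(t)+\eta\le\eta\,e^{2C_0(t-t_0)/\delta}\le\eta\,e^{4C_0}=1.
\]
Thus the continuous function $Y$ never reaches $1$ on $[t_0,T]$.

Where $\phi(T)\ge1-\delta$, we have $\psi(T)\ge1$ and so $P(\psi(T))\ge n$. It follows that
\[
n^4\,\big|\{\phi(T)\ge1-\delta\}\big|\le Y(T)<1.
\]
Since $n$ is arbitrary, $\phi(T)<1-\delta$ a.e. in $\Omega$.

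Finally, $-\phi$ solves \eqref{CH} with potential $F(-s)$ and datum $-\phi_0$. This change leaves $\nu$, $C_0$ and $A(t)$ as they are, so also $-\phi(T)<1-\delta$ a.e. As $\delta$ does not depend on $T\ge\tau$, the theorem is proved. \qed

\begin{remark}
The dimension enters only through \eqref{GN}. For a weak solution in dimension $d$, take $G=P^q$ and $f=P(\psi)^{q/2}$, with an even integer $q>\max\{d,2\}$. The Gagliardo--Nirenberg inequality for $L^{2+4/q}(\Omega)$ then gives \eqref{ODE} with $Y^{1+2/(q-d)}$ in place of $Y^3$, and Step 2 applies as before.
\end{remark}

\subsection{Proof of Corollary \ref{sep2}}
Keep $\eta=e^{-4C_0}$. Since $\phi$ is continuous with values in $H$, there is $\delta\in(0,\delta_0/4]$ such that $\|\phi(t)-\phi_0\|^2\le\eta\delta_0^2/4$ for $t\in[0,2\delta]$. On $A(t)$ we have $|\phi(t)-\phi_0|\ge\delta_0/2$, so $|A(t)|\le\eta$ for these $t$.

Now repeat the proof above on $[0,2\delta]$ with a fixed level, that is, with $\psi=(\phi-1+2\delta)/\delta$. Again $Y(0)=0$ and $\{\psi(t)>0\}\subset A(t)$. The only change in Step 1 is that the nonnegative term $\int_\Omega G'(\psi)\,dx$ is absent, so \eqref{ODE} still holds. As in Step 2, $Y<1$ on $[0,2\delta]$ for every $n$, and hence $\phi(t)<1-\delta$ a.e. for each $t\in[0,2\delta]$. The same holds for $-\phi$. Theorem \ref{sep} with $\tau=2\delta$ covers the remaining times. \qed

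\section{A consequence of the strict separation property}\label{cons}

Separation is the starting point of the results on H\"older regularity, convergence to equilibrium and the global attractor in \cite[Section 5]{P} and \cite{G}, which we do not repeat. We only note that the explicit condition \eqref{delta} gives a rate of regularization.

\begin{corollary}
In the setting of Theorem \ref{sep}, let $F$ be given by \eqref{log}. There is $C=C(m,\theta,J,\Omega)$ such that
\[
\|F'(\phi(t))\|_{L^\infty(\Omega)}+\|\mu(t)\|_{L^\infty(\Omega)}\le C(1+t^{-1/2})\qquad\forall\,t>0.
\]
\end{corollary}

\begin{proof}
Let $\tau=\min\{t,1\}$. Since $F'$ is odd and $F'(1-2\delta)=\frac\theta2\ln\frac{1-\delta}{\delta}$, the value $\delta=\frac\tau4e^{-2K_\tau/(\theta\eta)}$ satisfies \eqref{delta}. Hence
\[
\|F'(\phi(t))\|_{L^\infty(\Omega)}\le F'(1-\delta)\le\frac\theta2\ln\frac2\delta=\frac\theta2\ln\frac8\tau+\frac{K_\tau}{\eta}\le C\tau^{-1/2}.
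\]
The bound on $\mu$ follows because $J*\phi$ is uniformly bounded.
\end{proof}

\end{document}
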